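\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cP}{{\cal P}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cQ}{{\cal Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Eternal flows of a compressible gas in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D. Serre proved that, in odd dimension $d$, a compactly supported isentropic gas whose front is not accelerated cannot flow for all $t\in\R$, provided that $\gamma\le1+\frac2{d-1}$. We go beyond this result in two directions.

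For classical flows whose initial velocity is asymptotic to a linear field $Ax$, we remove both the restriction on $\gamma$ and the compactness of the support. Among rapidly decaying perturbations of $Ax$, an eternal flow exists if and only if $A$ has no real eigenvalue.

Without a condition at infinity, we show that Serre's exponent is the exact threshold for admissible weak solutions. For every odd $d\ge3$ and every $\gamma>1+\frac2{d-1}$, we construct a compactly supported eternal flow with a non-accelerated front. Its sound speed is smooth and it conserves energy locally.
\end{abstract}

\section{The Euler system and its eternal solutions}

Let $\rho$ and $u$ be the density and the velocity of a polytropic gas in $\R^d$. After a rescaling of $\rho$, the pressure is $p=\rho^\gamma$ with $\gamma>1$, and the internal energy is $e=\rho^{\gamma-1}/(\gamma-1)$. An {\em admissible flow} is a locally bounded pair $(\rho\ge0,u)$ that satisfies, in the sense of distributions,
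\begin{gather}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t(\rho u)+\Dv(\rho u\otimes u)+\nabla p=0,\label{euler}\\
\partial_t\left(\tfrac12\rho|u|^2+\rho e\right)+\dv\left(\left(\tfrac12\rho|u|^2+\rho e+p\right)u\right)\le0.\label{ener}
\end{gather}
Set $\kappa=\frac{\gamma-1}2$, and let $c=\sqrt{p'(\rho)}/\kappa$ be the renormalized sound speed. A {\em classical flow} is a $C^1$ solution $(c\ge0,u)$ of the symmetric system
\begin{equation}\label{sym}
\partial_tc+u\cdot\nabla c+\kappa c\dv u=0,\qquad \partial_tu+(u\cdot\nabla)u+\kappa c\nabla c=0 .
\end{equation}
Classical flows are admissible, with equality in (\ref{ener}). A flow is {\em eternal} if it is defined on the whole of $\R^d\times\R$. We write $\jt=\sqrt{1+t^2}$.

The basic examples of eternal classical flows come from Serre \cite{Ser97} and Grassin \cite{Gra}. If a matrix $A$ has no real eigenvalue, if $u_0(x)=Ax$, and if $c_0\in C_c^\infty$ is small in $H^s$ with $s>1+\frac d2$, then the solution of (\ref{sym}) is eternal, whatever $\gamma>1$. Such an $A$ exists only when $d$ is even, and Serre asked in \cite{Ser13} what happens when $d$ is odd. In dimension three there are eternal affine motions \cite{Sid}, but their front is accelerated by the physical singularity of T.-P. Liu \cite{Liu}, and $c$ is not $C^1$.

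The best obstruction that we know of is in \cite{Ser15}: if $d$ is odd and
$$\gamma\le\gamma_*:=1+\frac2{d-1}\,,$$
then no non-trivial eternal classical flow has a compactly supported density. (Theorem 2.5 of the arXiv version is stated with $1+\frac1{d-1}$. Its proof reaches $\gamma_*$, and we count the whole range as Serre's.) As he observes, the proof applies to weak solutions too, provided that the front moves freely. We formalize this as follows.

\begin{defin}\label{d:front}
An eternal admissible flow has a {\em non-accelerated front} if there are a smooth bounded open set $D$, a field $w\in C^1(\R^d;\R^d)$ and a $C^1$ map $(y,t)\mapsto\Psi_t(y)$ on $\R^d\times\R$ such that
\begin{enumerate}
\item each $\Psi_t$ is one-to-one, with positive Jacobian;
\item $\Psi_t(y)=y+tw(y)$ for $y\notin D$;
\item $\rho(\cdot,t)$ vanishes outside $\Omega(t):=\Psi_t(D)$.
\end{enumerate}
\end{defin}

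An eternal classical flow with $c_0$ compactly supported enters this framework. Take for $D$ a large ball, for $\Psi_t$ the flow map, and $w=u_0$. By (\ref{sym}), the trajectories issued from outside $D$ stay in vacuum and are straight lines. The other ones remain enclosed by $\Psi_t(\partial D)$, so they are global too. Since $c$ vanishes near $\partial\Omega(t)$, one may replace $\rho$ by $\rho\,{\bf 1}_{\Omega(t)}$.

\paragraph{Outline of the paper.} Section \ref{s:non} contains non-existence results that hold for every $\gamma>1$. Theorem \ref{th:tail} treats classical flows whose density need not have compact support, and shows that the spectral condition of Serre and Grassin is necessary. Theorem \ref{th:flat} treats weak solutions and gives a geometric obstruction. In Section \ref{s:crit} we prove Theorem \ref{th:crit}: in odd dimension $d\ge3$, non-trivial eternal admissible flows with a non-accelerated front exist if and only if $\gamma>\gamma_*$.

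Theorems \ref{th:tail} and \ref{th:crit} are our main results. The flows of Theorem \ref{th:crit} are only weak solutions inside the gas. We do not decide whether a classical one exists when $\gamma>\gamma_*$ and $u_0$ is arbitrary at infinity.

\section{Non-existence for every adiabatic exponent}\label{s:non}

The argument of \cite{Ser15} compares the volume of the gas with the decay of its internal energy. We use instead the moment of inertia in a single direction. Convexity of moments is a classical tool. It gives blow-up when $\rho$ and $u$ are both compactly supported \cite{MUK}, and in classes of solutions with prescribed decay \cite{Roz}. Our task is to confine the gas in one direction, using only the initial data.

\subsection{Gases with a tail}

Fix an integer $s>1+\frac d2$ and a real $d\times d$ matrix $A$. We measure the tail of the data by
$$\tau(R)=\|(c_0,u_0-Ax)\|_{H^s(\{|x|>R\})}.$$
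We say that the data are {\em rapidly asymptotic to $A$} if $\tau(R)=O(R^{-k})$ for every $k$ as $R\to\infty$. In the exceptional case where $A$ has a real eigenvalue that is not semi-simple, we ask instead that $\tau(R)=O(e^{-R^d})$. The density may be positive everywhere, and there is no smallness assumption.

\begin{thm}\label{th:tail}
Let $d\ge1$ and $\gamma>1$. There exists an eternal classical flow with $c_0\not\equiv0$, whose data are rapidly asymptotic to $A$, if and only if $A$ has no real eigenvalue. In particular there is none when $d$ is odd.
\end{thm}

Put $F(t)=I+tA$ and $B(t)=AF(t)^{-1}$, so that $(0,B(t)x)$ solves (\ref{sym}). We first show that the tail follows this linear flow for a long time, whatever happens in the core.

\begin{lemma}\label{l:far}
There is a constant $C=C(d,s,\gamma)$ with the following property. Let $F(t)$ be invertible on $[0,T]$, let $\Lambda=\int_0^T|B(t)|\,dt$, and let $R\ge1$. Suppose that $\varepsilon:=Ce^{C\Lambda}\tau(R)$ satisfies $(1+T)\varepsilon\le1$. Then a classical flow on $\R^d\times[0,T]$ obeys
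$$|c|+|u-B(t)x|\le\varepsilon\qquad\hbox{whenever}\quad|F(t)^{-1}x|\ge R+2 .$$
\end{lemma}

\bepr
In the coordinate $y=F(t)^{-1}x$, the unknown $U=(c,v)$ with $v=u-Bx$ solves
$$\partial_tc+\kappa(\tr B)c+v\cdot\nabla c+\kappa c\dv v=0,\qquad\partial_tv+Bv+(v\cdot\nabla)v+\kappa c\nabla c=0,$$
where $\nabla=F^{-T}\nabla_y$. This system is symmetric hyperbolic, and its coefficients do not depend explicitly on $y$. Moreover $|F^{-1}|\le e^\Lambda$, because $(F^{-1})'=-BF^{-1}$.

Multiply $U(0)$ by a cut-off equal to $0$ for $|y|\le R$ and to $1$ for $|y|\ge R+1$. Let $\tilde U$ be the $H^s$ solution with these data \cite{Kato}. The usual energy estimate gives, with $C_1=C_1(d,s,\gamma)$,
$$\frac d{dt}\|\tilde U\|_{H^s}\le C_1\left(|B(t)|+e^\Lambda\|\tilde U\|_{H^s}\right)\|\tilde U\|_{H^s},\qquad\|\tilde U(0)\|_{H^s}\le C_1\tau(R).$$
If $C$ is large enough, a continuity argument shows that $\tilde U$ exists on $[0,T]$, with $\|\tilde U\|_{H^s}\le2C_1e^{C_1\Lambda}\tau(R)$. Increasing $C$, we obtain $|\tilde c|+|\tilde v|\le\varepsilon$, and the characteristic speeds of $\tilde U$ in the variable $y$ are less than $1/T$.

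Let $|y_0|\ge R+2$ and $t_0\le T$. The cone $\{|y-y_0|\le(t_0-t)/T,\ t\ge0\}$ has its base in the region where $U(0)=\tilde U(0)$. The $L^2$ estimate of $U-\tilde U$ on this cone, which requires only that both solutions be $C^1$, gives $U(y_0,t_0)=\tilde U(y_0,t_0)$.
\enpr

\noindent{\em Proof of Theorem \ref{th:tail}.}
If $A$ has no real eigenvalue, the flows of Serre and Grassin provide examples. Conversely, consider an eternal flow as in the statement, and assume that $A$ has a real eigenvalue. We may reverse time, which changes $A$ into $-A$.

We shall apply Lemma \ref{l:far} with times $T=O(R)$. In each case, the Jordan form of $A$ gives $\Lambda=O(\log R)$ if the real eigenvalues are semi-simple, and $\Lambda=O(R^{d-1})$ otherwise. Hence $\varepsilon=O(R^{-k})$ for every $k$, and the lemma applies for large $R$.

{\em Case 1: $A$ has a non-zero real eigenvalue.} After reversing time if necessary, $\det F$ has a first positive zero $t_*$. Let $b$ be a unit vector with $Ab=-b/t_*$. On $[0,t_*)$ we have $|B(t)|=O((t_*-t)^{-j})$, with $j=1$ in the semi-simple case and $j=d$ in general. Take $T=t_*-1/R$ and $y=3Rb$. Then $x=F(T)y=3b/t_*$ does not depend on $R$, while $B(T)x=Ay=-3Rb/t_*$. The lemma gives $|u(3b/t_*,t_*-1/R)|\to\infty$ as $R\to\infty$. This contradicts the continuity of $u$.

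{\em Case 2: $0$ is the only real eigenvalue.} Now $F(t)$ is invertible for all $t$. We have $|B(t)|=O(\jt^{-1})$ in the semi-simple case and $|B(t)|=O(\jt^{d-2})$ otherwise. Applying the lemma with $T$ fixed and $R\to\infty$, we see that $c$ and $u-Bx$ decay faster than any power of $|x|$, locally uniformly in $t$. So the trajectories are global, they transport the finite mass $M>0$, and the integrations by parts below are legitimate.

Choose a unit vector $n$ with $A^Tn=0$, and set ${\cal I}(t)=\int\rho\,(n\cdot x)^2dx$. By (\ref{euler}),
$${\cal I}'=2\int\rho\,(n\cdot x)(n\cdot u)\,dx,\qquad{\cal I}''=2\int\left(\rho\,(n\cdot u)^2+p\right)dx .$$
The Cauchy--Schwarz inequality yields $2{\cal I}{\cal I}''-{\cal I}'^2\ge4{\cal I}\int p\,dx>0$. Thus $\sqrt{\cal I}$ is strictly convex on $\R$, and there is $a>0$ such that
\begin{equation}\label{grow}
\max_\pm\sqrt{{\cal I}(\pm T)}\ge aT\qquad\hbox{for large }T.
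\end{equation}
Take $T=\theta R$, with $\theta>\sqrt M/a$ fixed. Since $n\cdot F^{-1}x=n\cdot x$ and $n\cdot Bx=0$, the lemma gives $|n\cdot u|\le1/T$ on the set $\{|n\cdot x|\ge R+2,\ |t|\le T\}$. Every trajectory therefore satisfies $|n\cdot X(\pm T)|\le|n\cdot X(0)|+R+3$, whence
$$\sqrt{{\cal I}(\pm T)}\le\sqrt{{\cal I}(0)}+\sqrt M\,(R+3).$$
For large $R$ this contradicts (\ref{grow}).
\enpr

\subsection{Flat fronts}

When the support is compact, no decay rate is needed and weak solutions are allowed. We begin with an observation from \cite{Ser15}. In the setting of Definition \ref{d:front}, the integral of a Jacobian depends only on boundary values, so that $|\Omega(t)|=\int_D\det(I+t\nabla w)\,dy$. This polynomial in $t$ is positive on $\R$, hence of even degree. Therefore
\begin{equation}\label{vol}
|\Omega(t)|=O(\jt^{d-1})\qquad\hbox{if $d$ is odd}.
\end{equation}

\begin{thm}\label{th:flat}
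Let $\gamma>1$. An eternal admissible flow with a non-accelerated front has $\rho\equiv0$ in each of the following cases:
\begin{itemize}
\item[(a)] $w(\partial D)$ lies in an affine hyperplane;
\item[(b)] $d$ is odd and $w(y)-Ay\to0$ as $|y|\to\infty$, for some matrix $A$;
\item[(c)] $d$ is odd and $\Omega(t_j)$ is convex along a sequence $|t_j|\to\infty$.
\end{itemize}
\end{thm}

\bepr
(a) Let $n\cdot w=\lambda$ on $\partial D$, with $|n|=1$. Since $\Omega(t)$ lies in the convex hull of $\Psi_t(\partial D)$, the function $n\cdot x-\lambda t$ is bounded on the support of $\rho$. The mass being constant, ${\cal I}(t)=\int\rho\,(n\cdot x-\lambda t)^2dx$ is bounded on $\R$. But (\ref{euler}) gives ${\cal I}''\ge2\int p\,dx$ in the sense of distributions. A bounded convex function is constant, so $p\equiv0$.

(b) Write $w=Ay+r(y)$. Suppose first that $A$ is invertible. As $d$ is odd, $\det F(t)<0$ for some $t$. Then $\Psi_t=F(t)y+O(1)$ is a proper map of degree $-1$, although its Jacobian is positive. So $A$ is singular, and we choose $n\ne0$ with $A^Tn=0$.

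We claim that $n\cdot w=0$ outside $D$, which brings us back to (a). If not, changing the sign of $n$ if needed, we have $\alpha:=n\cdot w(y_0)>0$ for some $y_0\notin D$. Choose a half-space $H=\{n\cdot y\ge R\}$, disjoint from $\bar D\cup\{y_0\}$, on which $|n\cdot r|\le\alpha/2$. For large $t>0$, the matrix $F(t)$ is invertible and the map
$$y\longmapsto F(t)^{-1}\left(y_0+tw(y_0)-tr(y)\right)$$
sends $H$ into a bounded subset of $H$. By Brouwer's theorem it has a fixed point $y\in H$. Then $\Psi_t(y)=\Psi_t(y_0)$, contrary to injectivity.

(c) The closure of $\Omega(t_j)/t_j$ is convex and contains the points $w(y)+y/t_j$ for $y\in\partial D$. By (\ref{vol}), its volume tends to zero. So $w(\partial D)$ does not contain $d+1$ affinely independent points, and (a) applies.
\enpr

\begin{cor}[$d$ odd.]
Let $\gamma>1$ be arbitrary. If an eternal classical flow has $c_0$ compactly supported and $u_0(x)-Ax\to0$ at infinity for some matrix $A$, then $c_0\equiv0$.
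\end{cor}

\section{The critical exponent}\label{s:crit}

Theorem \ref{th:flat} leaves room for a gas that spreads into a thin {\em curved} sheet. We show that this does happen as soon as $\gamma>\gamma_*$. We write $\Omega=\{(x,t)\,|\,x\in\Omega(t)\}$.

\begin{thm}[$d\ge3$ odd.]\label{th:crit}
There exists an eternal admissible flow with a non-accelerated front and $\rho\not\equiv0$ if and only if $\gamma>\gamma_*$. When $\gamma>\gamma_*$, the flow can be chosen so that $D$ is the unit ball, $w$ is smooth, and
\begin{itemize}
\item[(i)] equality holds in (\ref{ener});
\item[(ii)] $c\in C^\infty(\R^{d+1})$, and $\{c>0\}=\Omega$;
\item[(iii)] outside $\Omega$, $u$ coincides with a solution $\bar u\in C^\infty(\R^{d+1})$ of the equation $\partial_t\bar u+(\bar u\cdot\nabla)\bar u=0$, and $u-\bar u=O({\rm dist}(x,\partial\Omega(t))^k)$ for every $k$, locally uniformly in $t$;
\item[(iv)] $w(y)-Ay$ is bounded, for some matrix $A$.
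\end{itemize}
\end{thm}

By (ii) and (iii), the flow is classical outside $\bar\Omega$ and agrees with a smooth field to infinite order at the true boundary of the gas. By (iv), the convergence in Theorem \ref{th:flat}(b) cannot be weakened to boundedness.

The necessity of $\gamma>\gamma_*$ is Serre's result, whose proof we recall. For $t>0$, (\ref{euler}) and (\ref{ener}) imply the inequality of \cite{Chem,Ser97},
$$\frac d{dt}\int\left(\tfrac12\rho|tu-x|^2+t^2\rho e\right)dx\le\left(2-d(\gamma-1)\right)t\int\rho e\,dx .$$
On the other hand, (\ref{vol}) and H\"older's inequality bound $\int\rho e\,dx$ from below by a positive multiple of $\jt^{-(d-1)(\gamma-1)}$. If $d(\gamma-1)\le2$, Gronwall's lemma gives $\int\rho e\,dx=O(t^{-d(\gamma-1)})$, a contradiction. If $d(\gamma-1)>2$, then $t\int\rho e\,dx$ is integrable at $+\infty$, which forces $(d-1)(\gamma-1)>2$.

\medskip

From now on we assume
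$$\delta:=(d-1)(\gamma-1)-2>0 .$$
We start from a pressureless flow and replace each particle by a small cloud, which undergoes an affine motion. For $|t|\ge1$ the radii of the cloud are convex functions of $t$, and this produces a positive stress that dominates the pressure. A bounded radius cannot be convex for all times. For $|t|\le1$, the required stress is supplied by the curvature of the set of velocities. The excess of stress is finally realized by oscillations.

This last step is the convex integration of De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}. We treat the energy flux as an unknown, an idea due to Gebhard and Kolumb\'an \cite{GK} and, for gases, to Markfelder \cite{Mar}; see also \cite{BM}. Since our density vanishes at the front and $d$ is arbitrary, we prove the version that we need.

\subsection{The front}

Write $y=(y',y_d)$, with $y'\in\R^{d-1}$. As $d-1$ is even, there is a skew-symmetric matrix $J$ of that size with $J^2=-I$. Fix $f\in C_c^\infty(\R)$ with $f(r)=r^4$ for $|r|\le1$, and set
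$$w(y)=(Jy',f(y_1)),\qquad\Psi_t(y)=y+tw(y).$$
Each $\Psi_t$ is a diffeomorphism of $\R^d$, with Jacobian $\jt^{d-1}$. Its inverse $Y(\cdot,t)$ is given by
\begin{equation}\label{inv}
Y'=\frac{(I-tJ)x'}{1+t^2},\qquad Y_d=x_d-tf(Y_1).
\end{equation}
Let $D$ be the unit ball. Put $\sigma(y)=\exp(-1/(1-|y|^2))$ in $D$, and $\sigma=0$ elsewhere. Every positive power of $\sigma$ is smooth. We define
$$\bar u=w\circ Y,\qquad\bs=\sigma\circ Y .$$
Then $\bar u$ is a smooth solution of the equation in (iii), $\Omega=\{\bs>0\}$, and (iv) holds.

The curvature of $w(D)$ enters through the following lemma. Here $\|\cP\|$ is the Euclidean norm of the coefficients of a polynomial $\cP$.

\begin{lemma}\label{l:poly}
There is $a_0>0$ such that, for every polynomial $\cP$ of degree $\le3$ on $\R^d$ and every ball $\cB\subset D$ of radius $r$,
$$\frac1{|\cB|}\int_\cB\cP(w(y))^2dy\ge a_0\,r^{24}\|\cP\|^2 .$$
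\end{lemma}

\bepr
On $D$, the function $\cP\circ w$ is a polynomial of degree $\le12$. If it vanishes, then $\cP$ is divisible by $v_d-(J^{-1}v')_1^4$, which has degree four, so $\cP=0$. Thus the linear map $\cP\mapsto\cP\circ w$ is injective. The coefficients of $\cP\circ w$, expanded about any point of $\bar D$, therefore have a norm at least proportional to $\|\cP\|$. Rescaling $\cB$ to the unit ball multiplies each coefficient by at least $r^{12}$. We conclude by the equivalence of norms in finite dimension.
\enpr

\subsection{An averaged flow}

\subsubsection*{The clouds}

Fix $K=25$ and $L>0$ with $L(\gamma-1)\ge2K+2$, and put
$$\beta=\int\sigma^{L+K+2}dy\Big/\int\sigma^{L+2K+2}dy\ \ge1 .$$
Three small parameters $\ell,\mu,\epsilon\in(0,1]$ will be chosen, in this order. The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the fixed data, and on $\ell$ once it is chosen. They are independent of $\mu$, of $\epsilon$ and of the function $q$ below. A subscript $T$ means that the estimate holds for $|t|\le T$, with a constant that depends on $T$.

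Let $g(t)=\jt^{-\delta}$. Let $q$ be any smooth function such that
\begin{equation}\label{q}
(q,q',q'')(0)=(\lambda,0,2\lambda),\qquad|q'''+(d-1)g'''|\le\jt^{-3-\delta}.
\end{equation}
Then $q'''=O(\jt^{-3-\delta})$, with a constant independent of $\lambda$. We fix $\lambda$ so large that $\lambda\le q''\le3\lambda$ and
$$2qq''-q'^2=4\lambda^2+2\int_0^tqq'''\ge\lambda^2 .$$
This is possible because the integral is $O(\lambda)$. In particular $q\asymp\jt^2$ and $|q'|\lesssim\jt$. Define the diagonal $d\times d$ matrices
$$Q={\rm diag}(q,g,\dots,g),\qquad E=\sqrt{\beta^2I+\mu Q}-\beta I,\qquad N(y,t)=\ell\sigma(y)\left(I+\sigma(y)^KE(t)\right).$$
The diagonal entries $E_j$ of $E$ are positive and satisfy
\begin{equation}\label{E}
\begin{gathered}
E_1+\jt|\dot E_1|\lesssim\jt,\qquad E_j+\jt|\dot E_j|\lesssim1\quad(j\ge2),\\
|\dot E|+|\ddot E|\lesssim\mu\quad\hbox{for }|t|\le1 .
\end{gathered}
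\end{equation}

Let $G$ be either $q$ or $g$, and let $n=\sqrt{\beta^2+\mu G}$. Since $n^2\ge\mu G$,
$$n\ddot n=\frac\mu2\ddot G-\frac{\mu^2\dot G^2}{4n^2}\ge\mu\,\frac{2G\ddot G-\dot G^2}{4G}\,.$$
For $G=q$, the last fraction is $\gtrsim\jt^{-2}$. For $G=g$, it equals $\frac\delta2\jt^{-\delta-4}\left((1+\frac\delta2)t^2-1\right)$. Using also $1+\sigma^K(n-\beta)\ge\sigma^Kn/\beta$, we obtain
\begin{equation}\label{convex}
\ddot NN\gtrsim\ell^2\mu\,\sigma^{2K+2}\jt^{-2-\delta}I\qquad\hbox{for }|t|\ge1 .
\end{equation}

The particles are labelled by $(y,\eta)\in D\times D$. Their positions and velocities are
$$X=\Psi_t(y)+N(y,t)\eta,\qquad V=\partial_tX=w(y)+\dot N\eta .$$
For a function $\phi(y,\eta,t)$, we denote by $[\phi](\cdot,t)$ the density of the image under $X$ of the measure $\epsilon\,\phi\,\sigma(y)^Ldy\,d\eta$. Inside the brackets, $w$ stands for $w(y)$. We use two weights in the variable $\eta$,
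$$\pi(\eta)=\sigma(\eta),\qquad\chi(\eta)=\frac{2\sigma(\eta)}{(1-|\eta|^2)^2},\qquad\hbox{so that}\quad\nabla\pi=-\chi\eta .$$
The averaged flow is defined by
$$\rho=[\chi],\qquad m=[\chi V],\qquad\Pi=[\pi\ddot NN],\qquad S=[\chi V\otimes V]+\Pi-pI,$$
where $p=\rho^\gamma$. This $\rho$ will be the density of the final solution.

\begin{lemma}\label{l:est}
If $\ell$ is small enough, the following properties hold.
\begin{itemize}
\item[(a)] The labels $y$ that contribute to $[\phi](x,t)$ satisfy $|y-Y|\lesssim\bs$ and $\frac12\bs\le\sigma(y)\le2\bs$. If $\phi$ is $\sigma(y)^j$ times a smooth function, then $[\phi]$ is $\bs^{L+j}$ times a function in $C^\infty(\R^{d+1})$. For $\rho$, this last factor is positive.
\item[(b)] $\rho\asymp[\pi]\asymp\epsilon\,\bs^L\jt^{1-d}$.
\item[(c)] $\left|\frac d{dt}\int p\,dx\right|\lesssim\epsilon^\gamma\jt^{-3-\delta}$.
\item[(d)] $[\chi\,\cP(w)^2]\gtrsim_T\bs^{24}\rho\,\|\cP\|^2$ for every polynomial $\cP$ of degree $\le3$.
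\end{itemize}
\end{lemma}

\bepr
For fixed $(t,\eta)$, consider the map $\Theta(y)=Y(X,t)$. With $\zeta=N\eta$ and $\xi=(I-tJ)\zeta'/(1+t^2)$, formula (\ref{inv}) gives
$$\Theta'=y'+\xi,\qquad\Theta_d=y_d+\zeta_d-t\xi_1\int_0^1f'(y_1+r\xi_1)\,dr .$$
By (\ref{E}), only the component $\zeta_1$ grows with $t$, and at most linearly. Hence $\xi$ is bounded. Because $J_{11}=0$,
$$t\xi_1=\frac t{1+t^2}\,\zeta_1-\frac{t^2}{1+t^2}\sum_{j=2}^{d-1}J_{1j}\zeta_j$$
is bounded too. By (\ref{E}) again, a time derivative gains a factor $\jt^{-1}$ in these bounds. Therefore
$$\Theta(y)=y+\ell\sigma(y)\vartheta(y,\eta,t),\qquad|\partial_y^\alpha\vartheta|+\jt|\partial_y^\alpha\partial_t\vartheta|\le C_\alpha,$$
where $\vartheta$ is smooth and $C_\alpha$ is independent of $\ell,\mu,q$.

For small $\ell$, the map $\Theta$ is thus a diffeomorphism, equal to the identity outside $D$, with Jacobian in $[\frac12,2]$. In addition
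$$\sigma(\Theta(y))=\sigma(y)\left(1+\ell\int_0^1\nabla\sigma(y+r\ell\sigma\vartheta)\cdot\vartheta\,dr\right),$$
and the last factor is smooth, with values in $[\frac12,2]$. We now fix $\ell$. Statements (a) and (b) follow from the formula
\begin{equation}\label{F1}
[\phi](x,t)=\epsilon\jt^{1-d}\int_D\left.\frac{\phi\,\sigma^L}{\det\nabla\Theta}\right|_{y=\Theta^{-1}(Y)}d\eta .
\end{equation}

Write $\rho=\epsilon\jt^{1-d}\tilde\rho(Y,t)$. By (\ref{F1}) and the bounds on $\vartheta$, we have $\tilde\rho+\jt|\partial_t\tilde\rho|\lesssim1$. Since $\int p\,dx=\epsilon^\gamma\jt^{-2-\delta}\int_D\tilde\rho^\gamma dY$, we obtain (c).

For (d), we eliminate $\eta$ instead of $y$:
$$[\chi\,\cP(w)^2](x,t)=\epsilon\int_D\cP(w(y))^2\,\frac{\sigma(y)^L}{\det N}\,\chi\left(N^{-1}(x-\Psi_t(y))\right)dy .$$
For $|t|\le T$, we have $N\asymp_T\sigma(y)I$. There is thus a ball $|y-Y|\le a_T\bs$, contained in $D$, on which $\sigma(y)\asymp\bs$ and the argument of $\chi$ has norm $\le\frac12$. Restrict the integral to this ball, and apply Lemma \ref{l:poly} and (b).
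\enpr

Part (a) shows that $c$ is $\bs^{L\kappa}$ times a smooth positive function, which is property (ii).

From the definition of the bracket, $\partial_t[\phi]+\dv[\phi V]=[\partial_t\phi]$. An integration by parts in $\eta$, using $\nabla\pi=-\chi\eta$, gives $\Dv\Pi=-[\chi\ddot N\eta]$. Taking $\phi=\chi$ and then $\phi=\chi V$, we find
\begin{equation}\label{sub}
\partial_t\rho+\dv m=0,\qquad\partial_tm+\Dv S+\nabla p=0 .
\end{equation}

\begin{lemma}\label{l:pos}
If $\mu$, and then $\epsilon$, are small enough, the tensor ${\cal R}=S-m\otimes m/\rho$ is positive definite in $\Omega$.
\end{lemma}

\bepr
We have
$${\cal R}=[\chi\,(V-m/\rho)\otimes(V-m/\rho)]+\Pi-pI .$$
By Lemma \ref{l:est}(b) and the definitions of $L$ and $\delta$,
\begin{equation}\label{psmall}
p\lesssim\epsilon^{\gamma-1}\bs^{2K+2}\jt^{-2-\delta}\rho .
\end{equation}
For $|t|\ge1$, (\ref{convex}) gives $\Pi\gtrsim\mu\bs^{2K+2}\jt^{-2-\delta}\rho I$. This dominates $pI$ when $\epsilon^{\gamma-1}\ll\mu$.

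For $|t|\le1$, let $n$ be a unit vector and $\cP(v)=n\cdot(v-m/\rho)$, so that $\|\cP\|\ge1$. Then
$$n\cdot{\cal R}n\ge\tfrac12[\chi\,\cP(w)^2]-[\chi|\dot N\eta|^2]-|\Pi|-p .$$
The first term is $\gtrsim\bs^{24}\rho$, by Lemma \ref{l:est}(d). The other three are $\lesssim(\mu+\epsilon^{\gamma-1})\bs^{K+2}\rho$, by (\ref{E}) and (\ref{psmall}). Since $K+2\ge24$, the lemma follows.
\enpr

\subsubsection*{The energy}

The energy density of the averaged flow is $\cE=\frac12\tr S+\rho e$. Set $\omega=\frac d2-\frac1{\gamma-1}$. From (\ref{sub}),
$$\int\cE\,dx=\frac14\frac{d^2}{dt^2}\int\rho|x|^2dx-\omega\int p\,dx .$$
Since $\chi$ is radial, $\int\rho|x|^2dx$ is the sum of a quadratic polynomial in $t$ and of a positive multiple of $\epsilon\int\sigma^L\tr N^2dy$. Our choice of $\beta$ and the identity $2\beta E+E^2=\mu Q$ give
$$\int\sigma^L\tr N^2dy={\rm cst}+\ell^2\mu\,\tr Q\int\sigma^{L+2K+2}dy .$$
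Hence there is a constant $a>0$, independent of $\mu,\epsilon,q$, such that
\begin{equation}\label{dE}
\frac d{dt}\int\cE\,dx=a\epsilon\mu\left(q'''+(d-1)g'''\right)-\omega\frac d{dt}\int p\,dx .
\end{equation}

We now choose $q$. By (\ref{F1}), $\int p\,dx=\epsilon^\gamma\,\Xi(t,q(t))$, where $\Xi$ is smooth and independent of $\epsilon$. Let $q$ solve the differential equation
$$q'''+(d-1)g'''=\frac{\omega\epsilon^{\gamma-1}}{a\mu}\left(\partial_t\Xi+q'\,\partial_q\Xi\right),$$
with the initial values in (\ref{q}). Our estimates hold, with the same constants, on any interval containing $0$ on which (\ref{q}) is satisfied. For small $\epsilon$, Lemma \ref{l:est}(c) bounds the right-hand side by $\frac12\jt^{-3-\delta}$, both at $t=0$ and on any such interval. By continuity, $q$ is global and satisfies (\ref{q}). Then (\ref{dE}) shows that $\int\cE\,dx$ is constant.

All the parameters are now fixed, and constants may depend on them. It remains to find an energy flux. Put $\cF_0=\frac12[\chi|w|^2V]$. Since $w(y)$ does not depend on $t$,
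$$H:=\partial_t\cE+\dv\cF_0=\partial_t\left(\left[\chi\left(w\cdot\dot N\eta+\tfrac12|\dot N\eta|^2\right)\right]+\tfrac12\tr\Pi-\omega p\right).$$
Both $\dot N$ and $\ddot N$ contain the factor $\sigma^{K+1}$, and $L\gamma\ge L+K+1$. So Lemma \ref{l:est}(a) gives $H=O_T(\bs^{L+K})$. Moreover $\int H\,dx=0$.

We solve $\dv\Phi=H$ at each time, in the coordinate $Y$. Let $\hat H=H\circ\Psi_t$, and let $\theta\in C_c^\infty(\{|y|<\frac12\})$ have integral one. Bogovski\u\i's formula (see \cite[Section III.3]{Gal}),
$$\hat\Phi(y)=\int_D\hat H(z)\,(y-z)\int_1^\infty\theta(z+r(y-z))\,r^{d-1}dr\,dz,$$
defines a continuous field, supported in $\bar D$, with $\dv\hat\Phi=\hat H$. Its kernel is $O(|y-z|^{1-d})$. It vanishes unless $y$ lies on a segment joining $z$ to the support of $\theta$. If $|y|>\frac12$, this forces $|z|\ge|y|$, and therefore $\sigma(z)\le\sigma(y)$. Thus $\hat\Phi=O_T(\sigma^{L+K})$.

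As $\Psi_t$ has a constant Jacobian, the field $\Phi=(\nabla\Psi_t\,\hat\Phi)\circ Y$ satisfies $\dv\Phi=H$. Setting $\cF=\cF_0-\Phi$, we obtain
\begin{equation}\label{subE}
\partial_t\left(\tfrac12\tr S+\rho e\right)+\dv\cF=0\quad\hbox{in }\R^{d+1},\qquad\cF-\cF_0=O_T(\bs^{L+K}).
\end{equation}

\subsection{From the averaged flow to a solution}

Let $z_0=(m,S,\cF)$. This is a continuous field with values in ${\cal Z}=\R^d\times{\rm Sym}_d\times\R^d$, which vanishes outside $\Omega$. With the enthalpy $h=\gamma e$, define for $P\in\Omega$ and $v\in\R^d$
$$Z_P(v)=\rho(P)\left(v,\ v\otimes v,\ \left(\tfrac12|v|^2+h(P)\right)v\right).$$
Our goal is to replace $z_0$ by a field of the form $Z_P(u(P))$, while preserving (\ref{sub}) and the conservation law in (\ref{subE}). The correction $z=(\tilde m,\tilde S,\tilde\cF)$ must solve
\begin{equation}\label{lin}
\dv\tilde m=0,\qquad\partial_t\tilde m+\Dv\tilde S=0,\qquad\tfrac12\partial_t\tr\tilde S+\dv\tilde\cF=0 .
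\end{equation}
For $\cB\subset\R^d$, let $\cU_P(\cB)$ be the interior of the convex hull of $Z_P(\cB)$. It is the image of a fixed open set by an invertible linear map that depends continuously on $P$. Hence the condition $z\in\cU_P(\cB)$ is open in $(P,z)$.

By Lemma \ref{l:est}(a), there is a constant $C_0$ such that the labels contributing at $P$ have $w(y)$ in the closed ball
$$\cB^0_P=\{v\,:\,|v-\bar u(P)|\le C_0\bs(P)\}.$$

\begin{lemma}\label{l:hull}
For every $P\in\Omega$, there is a closed ball $\cB$ such that $z_0(P)\in\cU_P(\cB)$. If $|t|\le T$ and $\bs(P)$ is small enough, depending on $T$, one may take $\cB=\cB^0_P$.
\end{lemma}

\bepr
Suppose that $z_0(P)\notin\cU_P(\cB)$ for some set $\cB$. By separation, there is a non-constant affine function ${\cal L}$ on ${\cal Z}$ such that ${\cal L}(z_0(P))\le0$, while $\cP:={\cal L}\circ Z_P$ is non-negative on $\cB$. The polynomial $\cP$ is non-zero and of degree $\le3$. We normalize it by $\|\cP\|=1$.

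Take first $\cB=\R^d$. A non-negative polynomial has no cubic leading part. So ${\cal L}$ does not depend on the third component of ${\cal Z}$, and $\cP$ is a non-negative polynomial of degree $\le2$. By Lemma \ref{l:pos},
$${\cal L}(z_0(P))=\cP(m/\rho)+\frac1{2\rho}\nabla^2\cP:{\cal R}>0,$$
a contradiction. Thus $z_0(P)\in\cU_P(\R^d)$. It is then interior to the convex hull of finitely many points $Z_P(v)$, which proves the first claim.

Take now $\cB=\cB_P^0$, and consider the point
$$z_*=\left([\chi w],\ [\chi\,w\otimes w],\ \tfrac12[\chi|w|^2w]+h[\chi w]\right)(P).$$
We have $\rho\,{\cal L}(z_*)=[\chi\,\cP(w)]$. Since $0\le\cP\lesssim1$ on $\cB^0_P$, Lemma \ref{l:est}(d) yields
$${\cal L}(z_*)\gtrsim\rho^{-1}[\chi\,\cP(w)^2]\gtrsim_T\bs^{24}.$$
On the other hand, $V-w$ and $\ddot NN$ are $O_T(\sigma^{K+1})$, and $h=O(\bs^{2K+2})$. Together with (\ref{psmall}) and (\ref{subE}), this gives $z_0(P)-z_*=O_T(\rho\,\bs^{K})$. The linear part of ${\cal L}$ has norm $O(1/\rho)$. Therefore ${\cal L}(z_0(P))={\cal L}(z_*)+O_T(\bs^{25})$, which is positive for small $\bs$. This contradiction proves the second claim.
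\enpr

\begin{lemma}\label{l:ci}
Let $\cQ$ be an open cube with $\bar\cQ\subset\Omega$, and let $\cB$ be a closed ball such that $z_0(P)\in\cU_P(\cB)$ for all $P\in\bar\cQ$. Then (\ref{lin}) has a bounded solution $z$ in $\R^{d+1}$, vanishing outside $\cQ$, such that $(z_0+z)(P)\in Z_P(\cB)$ for almost every $P\in\cQ$.
\end{lemma}

\bepr
{\em Step 1: localized waves.} Let $\bar z$ be a multiple of $Z_P(v_1)-Z_P(v_2)$, and let $v=\frac12(v_1+v_2)$. Then
$$\bar z=\left(\bar m,\ v\otimes\bar m+\bar m\otimes v,\ (v\cdot\bar m)v+b\,\bar m\right),$$
where $\bar m$ is parallel to $v_1-v_2$ and $b=\frac12|v|^2+\frac18|v_1-v_2|^2+h(P)$. Write ${\sf D}=\partial_t+v\cdot\nabla$. Given a vector field $W\in C_c^\infty(\R^{d+1})$, set
\begin{gather*}
\tilde m=\Delta W-\nabla\dv W,\qquad S_1=-{\sf D}\left(\nabla W+\nabla W^T-2(\dv W)I\right),\\
\tilde S=v\otimes\tilde m+\tilde m\otimes v+S_1,\qquad\tilde\cF=(v\cdot\tilde m)v+b\,\tilde m+S_1v-(d-1)\partial_t{\sf D}W .
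\end{gather*}
We have $\dv\tilde m=0$, $\Dv S_1=-{\sf D}\tilde m$ and $\frac12\tr S_1=(d-1){\sf D}\dv W$. These identities imply (\ref{lin}).

Choose a unit vector $n\perp\bar m$ and a test function $\varphi$, and take
$$W=-k^{-2}\varphi\cos\left(kn\cdot(x-tv)\right)\bar m .$$
Since ${\sf D}$ annihilates the phase, the corresponding solution of (\ref{lin}) equals $\varphi\cos(kn\cdot(x-tv))\,\bar z+O(1/k)$ uniformly, as $k\to\infty$.

{\em Step 2: perturbation.} Let ${\cal X}_0$ be the set of solutions $z\in C_c^\infty(\cQ)$ of (\ref{lin}) such that $z_0+z\in\cU_P(\cB)$ throughout $\bar\cQ$. It contains $0$ and is bounded in $L^\infty$. Put
$$\Delta_z(P)={\rm dist}\left((z_0+z)(P),Z_P(\cB)\right).$$
We claim that every $z\in{\cal X}_0$ is the weak $L^2$ limit of a sequence $z_k\in{\cal X}_0$ with
\begin{equation}\label{pert}
\liminf_k\|z_k-z\|_{L^2}^2\ge a_d\|\Delta_z\|_{L^2}^2,
\end{equation}
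where $a_d>0$ depends only on $d$.

Let $\nu=\dim{\cal Z}$, and let $P\in\cQ$ be such that $\Delta_z(P)>0$. By Carath\'eodory's theorem, $(z_0+z)(P)=\sum_{i=0}^\nu\alpha_iZ_P(v_i)$ is a convex combination with $v_i\in\cB$. We may assume that $\alpha_0$ is the largest weight. For some $j$, the vector $\bar z=\frac12\alpha_j(Z_P(v_j)-Z_P(v_0))$ satisfies $|\bar z|\ge\Delta_z(P)/(2\nu)$. The points $(z_0+z)(P)\pm2\bar z$ belong to the convex hull, so the segment $(z_0+z)(P)+[-\bar z,\bar z]$ lies in $\cU_P(\cB)$.

By openness, this inclusion persists with the same $\bar z$ on every small enough closed ball centered at $P$, and $|\bar z|\ge\Delta_z/(4\nu)$ on that ball. Vitali's theorem provides finitely many disjoint such balls that carry half of $\int\Delta_z^2$. In each of them, add to $z$ the wave of Step 1, with $0\le\varphi\le1$ and $\varphi=1$ on half of the ball. For large $k$ the sum belongs to ${\cal X}_0$, and (\ref{pert}) holds.

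{\em Step 3: Baire's argument.} The weak closure ${\cal X}$ of ${\cal X}_0$ in $L^2(\cQ)$ is a compact metrizable space. Its elements, extended by zero, are bounded solutions of (\ref{lin}). The identity map from ${\cal X}$ to $L^2$ with its strong topology is a pointwise limit of continuous maps, namely mollifications. It therefore has a point of continuity $z$.

Let $z^j\in{\cal X}_0$ tend to $z$ weakly, hence strongly. By (\ref{pert}) and a diagonal argument, there are $\hat z^j\in{\cal X}_0$ tending weakly to $z$, with $\|\hat z^j-z^j\|^2\ge a_d\|\Delta_{z^j}\|^2-1/j$. This sequence converges strongly to $z$ as well. Thus $\Delta_z=0$ almost everywhere.
\enpr

\noindent{\em End of the proof of Theorem \ref{th:crit}.}
For each $P\in\Omega$, choose a ball $\cB_P$ as in Lemma \ref{l:hull}, taking $\cB_P=\cB_P^0$ whenever possible. There is a neighborhood of $P$ in $\Omega$, of diameter $\le1$, in which
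$$z_0(P')\in\cU_{P'}(\cB_P),\qquad|\bar u(P')-\bar u(P)|\le\bs(P)\le2\bs(P').$$
Subdividing a Whitney decomposition, we cover $\Omega$, up to a null set, by a family of disjoint open cubes that is locally finite in $\Omega$, each closed cube lying in one of these neighborhoods. Apply Lemma \ref{l:ci} in each cube, and let $z$ be the sum of the corrections. Then $(z_0+z)(P)=Z_P(u(P))$ almost everywhere in $\Omega$, for a measurable field $u$. We set $u=\bar u$ outside $\Omega$.

The field $u$ is bounded on compact subsets of $\Omega$, by local finiteness. Where $|t|\le T$ and $\bs$ is small, the balls in use are of the form $\cB^0_P$, so that $|u-\bar u|\le2(C_0+1)\bs$. Hence $u$ is locally bounded in $\R^{d+1}$. Since $\bs$ vanishes to infinite order on $\partial\Omega$, property (iii) holds.

The series defining $z$ converges in $L^1_{\rm loc}(\R^{d+1})$, so $z$ solves (\ref{lin}) in the whole space. Adding (\ref{lin}) to (\ref{sub}) and (\ref{subE}), and using $\rho h=\rho e+p$, we obtain (\ref{euler}), as well as (\ref{ener}) with equality. This proves (i). Properties (ii) and (iv) were established above, and Definition \ref{d:front} is satisfied with the maps $\Psi_t$.
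\enpr

\subsection*{Open problems}

Does a {\em classical} eternal flow with compactly supported density exist when $d\ge3$ is odd and $\gamma>\gamma_*$? By Theorem \ref{th:flat}, the velocities of its front could not lie in a hyperplane, and $u_0$ could not be asymptotic to a linear field. By Theorem \ref{th:crit}, a negative answer would have to use the regularity inside the gas: the conservation of mass, momentum and energy is not enough.

We also do not know whether the stronger decay that Theorem \ref{th:tail} requires in the presence of a real Jordan block is necessary, nor whether rapid decay can be replaced by the mere finiteness of mass and energy.

\end{document}
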